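\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{How much travel time can be saved by withholding information in multi-origin--destination networks?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Informational Braess' Paradox shows that selfish travelers can be better off when they know fewer roads. Acemoglu et al.\ \cite{ibp18} asked how to choose the information sets of given types of travelers so as to minimize the total travel time at equilibrium. We give a tight answer for affine latencies and types of equal size. If each origin--destination pair has $K$ such types, then in every directed or undirected network one can compute, in polynomial time, information sets whose equilibrium costs at most $4K/(4K-1)$ times the social optimum. No smaller factor can be guaranteed, and in directed networks it is NP-hard to approximate the best information sets within a smaller factor. For arbitrary latencies, suitable information sets make the equilibrium no more costly than an optimal routing of $1+2/\sqrt K$ times as much traffic, and the order $1/\sqrt K$ is best possible.
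\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{informational Braess' paradox} (IBP) of Acemoglu et al.\ \cite{ibp18} occurs when a group of travelers learns about further roads and, once everybody has adjusted, needs more time than before. It is a variant of Braess' paradox \cite{braess} in which a road is revealed rather than built. The undirected networks that exclude IBP are now known. With one origin--destination (OD) pair, they are the series connections of linearly independent networks \cite{ibp18}. Chen, Hu, Jing and Tang \cite{chjt} settled the case of multiple OD pairs: the subnetwork of each pair must have this form, and a block shared by two pairs must be a cycle or have the same terminals for both.

Few road networks are so simple. For a provider of route information, the next question is quantitative: if information can do harm, how much can be gained by withholding it, and from whom? Acemoglu et al.\ raise this question in the conclusion of \cite{ibp18}. Given the traffic rates of several types of travelers, they ask for the information sets that minimize the total travel time at equilibrium. With one type, this is the problem of detecting Braess' paradox, and the answer is negative. For affine latencies, the best subnetwork can cost $4/3$ times the social optimum, and unless $\mathrm P=\mathrm{NP}$, no efficient algorithm has a better approximation guarantee than the one that hides nothing \cite{rou06}.

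In this paper, we show that a few types change the answer in every network. With $K$ equal types per OD pair, the factor $4/3$ becomes exactly $4K/(4K-1)$, both as the worst-case distance to the social optimum and as the threshold of efficient approximation. Two types reduce the worst-case loss from $1/3$ to $1/7$, and $26$ types reduce it below one percent. These numbers do not depend on the size of the network, its topology, or the number of OD pairs. No tolls are charged, and every traveler takes a fastest route among those he knows.

\subsection{Routing Game}

We use the model of \cite{ibp18,chjt}, and allow the network $G=(V,E)$ to be either an undirected or a directed loopless multigraph. There are $n$ OD pairs $(o_i,d_i)$ with $o_i\ne d_i$, and $k$ types of non-atomic travelers. Type $j$ has \emph{traffic rate} $r_j>0$ and travels between the OD pair with index $t(j)$. Each OD pair is joined by a path and has positive total rate $R_i=\sum_{j:t(j)=i}r_j$. The \emph{information set} of type $j$ is a set $E_j\subseteq E$ containing an $o_{t(j)}$-$d_{t(j)}$ path. The type may use \emph{every} such path in $E_j$.

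A \emph{flow} $f$ distributes the rate of each type over its OD paths, and the \emph{load} $f_e$ is the total amount passing through edge $e$. Each edge has a nonnegative, continuous and nondecreasing latency function $\ell_e$. It is \emph{affine} if $\ell_e(z)=a_ez+b_e$ with $a_e,b_e\ge0$. The latency of a path $P$ and the \emph{cost} of $f$ are
\[
\ell_P(f)=\sum_{e\in P}\ell_e(f_e),\qquad C(f)=\sum_{e\in E}f_e\,\ell_e(f_e).
\]

\begin{definition}[ICWE flow]\cite{ibp18}
A flow $f$ is an \emph{information-constrained Wardrop equilibrium} (ICWE) for $\mathcal E=(E_1,\dots,E_k)$ if each type $j$ uses only paths of minimum latency among its OD paths in $E_j$. This minimum is the \emph{equilibrium latency} of type $j$.
\end{definition}

Among the flows that respect $\mathcal E$, the ICWE flows are the minimizers of the convex potential $\Phi(f)=\sum_e\int_0^{f_e}\ell_e(z)\,dz$. They exist, and they all induce the same edge latencies \cite{bmw,ibp18}. The cost of an ICWE flow is the sum of the equilibrium latencies weighted by the rates. It therefore depends only on $\mathcal E$, and we denote it by $C(\mathcal E)$.

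\subsection{Information Design}

\begin{definition}[Design]
A \emph{design} is a tuple $\mathcal E=(E_1,\dots,E_k)$ of information sets. The \emph{information design problem} is to find a design minimizing $C(\mathcal E)$, given the network, the latencies, and the OD pair and rate of each type.
\end{definition}

Our benchmark is the \emph{social optimum} $C^*$, the minimum cost of a flow with no information or equilibrium constraints. We write $C^*(\rho)$ for the social optimum after all rates are multiplied by $\rho$. Our bounds depend on the rates only through the \emph{largest share}
\[
\theta=\max_{j\in[k]}\frac{r_j}{R_{t(j)}}\in(0,1].
\]
If every OD pair has $K$ types of equal rate, then $\theta=1/K$. Statements about running time assume rational input.

\subsection{Designs with a Single Type}

Two classical theorems describe what was known. The first concerns the design that hides nothing.

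\begin{theorem}\cite{rt02}\label{thm:rt}
The design $\mathcal E=(E,\dots,E)$ satisfies $C(\mathcal E)\le C^*(2)$. If the latencies are affine, it also satisfies $C(\mathcal E)\le\frac43C^*$.
\end{theorem}

\begin{theorem}\cite{rou06}\label{thm:rou}
For directed networks with affine latencies and a single type, it is NP-hard to approximate the information design problem within any factor less than $\frac43$.
\end{theorem}

We know of no earlier guarantee better than Theorem~\ref{thm:rt} for a bounded number of types in general networks. Dictating one path to each type does not give one: on $m\ge K$ parallel edges with latency $z$, doing so for $K$ equal types costs at least $(m/K)C^*$. So the information sets must in general contain many paths, and travelers are then free to splice these paths into shortcuts.

\subsection{Designs with Multiple Types}

\begin{theorem}[Main Result]\label{thm:main}
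For affine latencies, the following hold.
\begin{itemize}
\item[(a)] In every directed or undirected network, with any number of OD pairs and any rates, one can compute in polynomial time a design $\mathcal E$ with
\[
C(\mathcal E)\le\frac{4}{4-\theta}\,C^*.
\]
With $K$ types of equal rate per OD pair, the factor is $\frac{4K}{4K-1}$.
\item[(b)] For every $K\ge1$, there is an instance with two parallel edges and $K$ types of equal rate in which every design costs at least $\frac{4K}{4K-1}C^*$.
\item[(c)] For every fixed $K\ge1$, it is NP-hard to approximate the information design problem within any factor less than $\frac{4K}{4K-1}$ in directed networks with one OD pair and $K$ types of equal rate.
\end{itemize}
\end{theorem}

The case $K=1$ gives the two constants $\frac43$ in Theorems~\ref{thm:rt} and~\ref{thm:rou}. Part (b) relies on the rates being prescribed. The next theorem shows that a loss of order $1/K$ remains when the designer may also choose the rates. A network with one OD pair is \emph{linearly independent} (LI) if every OD path has an edge lying on no other OD path. Such networks are IBP-free \cite{ibp18}.

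\begin{theorem}\label{thm:free}
For every $K\ge1$, there are an LI network with affine latencies and a total rate such that, however this rate is divided among $K$ types, every design costs at least $\bigl(1+\frac1{48K}\bigr)C^*$.
\end{theorem}

We also extend the first half of Theorem~\ref{thm:rt}, which puts no restriction on the latency functions.

\begin{theorem}\label{thm:general}
Parts (a) and (b) below hold in every directed or undirected network, with any number of OD pairs and any rates. All polynomials have nonnegative coefficients.
\begin{itemize}
\item[(a)] For arbitrary latencies, some design satisfies $C(\mathcal E)\le C^*(1+2\sqrt\theta)$, where the right side is the social optimum at rates multiplied by $1+2\sqrt\theta$.
\item[(b)] For polynomial latencies of degree at most $p$, some design satisfies $C(\mathcal E)\le(1+p^2\theta)\,C^*$.
\item[(c)] For every $K\ge1$, there is an LI network with $K$ types of equal rate and polynomial latencies of degree $O(\sqrt K\log(2K))$ in which every design satisfies $C(\mathcal E)\ge2\,C^*(\rho)>0$ for $\rho=1+\frac1{60\sqrt K}$.
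\end{itemize}
\end{theorem}

By part (c), neither the order $\sqrt\theta$ in part (a) nor the exponent of $p$ in part (b) can be improved.

The proof of Theorem~\ref{thm:main}(a) has two new ingredients. (1) We reserve capacity for each type and build two designs, one on the part of the reservation that the type prefers and one on the part that it leaves unused. We bound neither cost separately. In a weighted sum of the two costs, however, the interactions between types combine into a quantity controlled by the optimal flow (Lemma~\ref{lem:pair}). (2) We cut twice the optimal flow into reservations in two staggered ways, whose error terms cancel (Lemma~\ref{lem:slice}). The best of the resulting designs, of which there are at most four, meets the bound.

\subsection{Related Work}

The closest results are Theorems~\ref{thm:rt} and~\ref{thm:rou} and the characterizations of IBP-free networks \cite{ibp18,chjt}. Immunity to Braess' paradox has been characterized for networks \cite{mil06,cdh16} and for general set systems \cite{fghpz,cwy26}. Roman and Turrini study the effect of information on the total cost \cite{rt19} and competition between planners who control information sets \cite{rt23}. Alqithami \cite{alq26} studies design questions for travelers who recall only some routes. A different form of information design sends signals about an uncertain state of the network. There, beating the factor $\frac43$ with public signals is NP-hard \cite{bcks}; see also \cite{ghkk}.

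In Stackelberg routing, an authority dictates the routes of a fraction $\alpha$ of the traffic. Roughgarden \cite{rou04} obtained the factor $4/(3+\alpha)$ for affine latencies on parallel edges. General networks are treated in \cite{kk09,swamy,bhs}. In particular, Bonifaci, Harks and Sch\"afer \cite{bhs} bound the cost by the social optimum at rates multiplied by $1+\sqrt{1-\alpha}$. Theorem~\ref{thm:general}(a) has a similar form, although no route is dictated. Corollary~\ref{cor:stack} shows that $4/(3+\alpha)$ is attainable in all networks if the authority may also hide edges.

We use several earlier ideas. Cole, Dodis and Roughgarden \cite{cdr} proved that, for one commodity and affine latencies, taxes counted as a cost are no more powerful than edge removal. Lemma~\ref{lem:balance} is a multi-type version of their theorem. Minimizing $\Phi$ under capacities is studied in \cite{css04}, and the role of the doubled optimal flow for affine latencies goes back to \cite{rt02}. Our hardness proof adds one arc to the gadget of \cite{rou06}. Ordering the paths of an optimal flow by latency, as we do in the appendix, is the idea behind the strategy of \cite{rou04}.

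\paragraph{Organization.} Section~\ref{sec:pre} shows how to turn acyclic flows into designs. Section~\ref{sec:lower} proves Theorem~\ref{thm:main}(b), Theorem~\ref{thm:main}(c) and Theorem~\ref{thm:free}. Section~\ref{sec:upper} proves Theorem~\ref{thm:main}(a), and Section~\ref{sec:conclude} lists open questions. Theorem~\ref{thm:general} is proved in Appendix~\ref{app:general}.

\section{Preliminaries}\label{sec:pre}

We view an undirected edge as two opposite arcs whose flows add up to its load. For each $i\in[n]$, let $D_i$ be an acyclic set of arcs that is a union of directed $o_i$-$d_i$ paths. Different sets $D_i$ may orient the same edge differently.

A \emph{$D_i$-flow} is a nonnegative vector $u$ on $D_i$ that satisfies flow conservation at all vertices other than $o_i$ and $d_i$. Its value is denoted by $|u|$. Since $D_i$ contains at most one orientation of each edge, we also regard $u$ as a vector in $\mathbb R^E$. A \emph{path of $u$} is any directed $o_i$-$d_i$ path in the support $\supp u$. A \emph{subflow} of $u$ is a $D_i$-flow $v\le u$. We use three elementary facts throughout:
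\begin{itemize}
\item $u$ is a nonnegative combination of its paths, with total weight $|u|$;
\item a small positive amount along any path of $u$ is a subflow of $u$;
\item if $v$ is a subflow of $u$, then so is $u-v$.
\end{itemize}

A \emph{profile} is a tuple $f=(f^1,\dots,f^k)$ in which $f^j$ is a $D_{t(j)}$-flow of value $r_j$. For any tuple of this kind, whatever its values, the same letter denotes the load vector $\sum_jf^j$. We write $\ell(f)$ for the vector $(\ell_e(f_e))_{e\in E}$, so that $C(f)=\ell(f)\cdot f$. For a profile $f$, put
\[
\Lambda_j(f)=\max\{\ell_P(f):P\text{ is a path of }f^j\},\qquad M(f)=\sum_{j=1}^kr_j\Lambda_j(f).
\]
The maximum is over all paths in the support, and not just those of one path decomposition. We call $f$ \emph{balanced} if, for each $j$, all paths of $f^j$ have the same latency.

\begin{lemma}\label{lem:design}
If $f$ is a balanced profile, then the design $\mathcal E$ with $E_j=\supp f^j$ satisfies $C(\mathcal E)=C(f)=M(f)$.
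\end{lemma}
\begin{proof}
Fix a type $j$ with OD pair $(o,d)$, and a vertex $v$ of $\supp f^j$. By acyclicity, all directed $o$-$v$ paths in the support extend to paths of $f^j$ by one and the same $v$-$d$ path. Hence they have a common latency $\pi_v$. Every arc $e=(v,v')$ of the support then satisfies $\ell_e(f_e)=\pi_{v'}-\pi_v=|\pi_{v'}-\pi_v|$. So every $o$-$d$ path in $E_j$ has latency at least $\pi_d$, even if it traverses undirected edges against their orientation. The paths of $f^j$ have latency exactly $\pi_d=\Lambda_j(f)$. Thus $f$ is an ICWE flow for $\mathcal E$, and its cost is $M(f)$.
\end{proof}

\begin{lemma}\label{lem:restrict}
For each $j$, let $g^j$ be a nonzero $D_{t(j)}$-flow. Let $h$ minimize $\Phi$ over the profiles with $\supp h^j\subseteq\supp g^j$ for all $j$. Then $h$ is balanced, and $\ell(h)\cdot g^j\ge|g^j|\,\Lambda_j(h)$ for all $j$.
\end{lemma}
\begin{proof}
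Let $P$ be a path of $h^j$ and $Q$ a path of $g^j$. Moving a small amount of $h^j$ from $P$ to $Q$ is feasible and changes $\Phi$ at the rate $\ell_Q(h)-\ell_P(h)$. Hence every path of $g^j$ has latency at least $\Lambda_j(h)$. This gives the inequality. It also shows that $h$ is balanced, because every path of $h^j$ is a path of $g^j$.
\end{proof}

The next lemma extends the theorem of \cite{cdr} on taxes and edge removal to several types and OD pairs.

\begin{lemma}\label{lem:balance}
Let the latencies be affine. Given a profile $f$, one can compute in polynomial time a design $\mathcal E$ with $C(\mathcal E)\le M(f)$.
\end{lemma}
\begin{proof}
Let $A_j=\supp f^j$, and let $V_j$ be its vertex set. Consider the following linear program. Its variables are $h^j_e$ for $e\in A_j$ and $\pi^j_v$ for $v\in V_j\setminus\{o_{t(j)}\}$. We set $\pi^j_{o_{t(j)}}=0$, and $h^j_e=0$ for $e\notin A_j$.
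\begin{align*}
\text{minimize}\quad&\textstyle\sum_jr_j\,\pi^j_{d_{t(j)}}\\
\text{subject to}\quad&h^j\ge0\text{ is an $o_{t(j)}$-$d_{t(j)}$ flow of value $r_j$ on $A_j$}&&(j\in[k]),\\
&\pi^j_{v'}-\pi^j_v\ge a_e\textstyle\sum_{l}h^l_e+b_e&&(j\in[k],\ e=(v,v')\in A_j).
\end{align*}
Taking $h=f$, with $\pi^j_v$ the largest latency of a directed path from $o_{t(j)}$ to $v$ in $A_j$, gives a feasible point of value $M(f)$. Adding the inequalities along paths shows that every feasible point has $\pi\ge0$ and value at least $M(h)$. So the feasible region lies in the nonnegative orthant, the program has an optimal vertex $(h,\pi)$, and $M(h)\le M(f)$.

Suppose that $h^j_e>0$ for all $j$ and all $e\in A_j$. There are $\sum_j(|A_j|+|V_j|-1)$ variables, and the flow equations have rank at most $\sum_j(|V_j|-1)$. At a vertex, at least $\sum_j|A_j|$ inequalities must therefore be tight. No nonnegativity constraint is tight, so all the inequalities in the last line of the program are. Every path of $h^j$ then has latency $\pi^j_{d_{t(j)}}$. Thus $h$ is balanced, and Lemma~\ref{lem:design} gives the design.

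Otherwise some support has become smaller, and we repeat the argument with $h$ in place of $f$. There are at most $k|E|$ rounds, and the coefficients of each program come from the original input.
\end{proof}

Finally, we fix a socially optimal flow $x=\sum_ix^i$, where $x^i$ is the arc flow of OD pair $i$. Cancelling a directed cycle of $x^i$, including one formed by two opposite arcs, does not increase the cost. We may thus assume that each $\supp x^i$ is acyclic. Unless stated otherwise, we take $D_i=\supp x^i$.

For polynomial latencies, let $\ell^*_e(z)=\ell_e(z)+z\ell_e'(z)$ be the marginal cost of $e$. A small amount of $x^i$ can be moved from any path of $x^i$ to any other. By optimality, all paths of $x^i$ have the same marginal cost $\mu_i=\sum_{e\in P}\ell_e^*(x_e)$. Consequently,
\begin{equation}\label{eq:marginal}
\ell^*(x)\cdot h=\sum_{i=1}^nR_i\mu_i=\ell^*(x)\cdot x\qquad\text{for every profile }h.
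\end{equation}

\section{Lower Bound Proof}\label{sec:lower}

All instances in this section have one OD pair $(o,d)$. Those in Subsections~\ref{sec:pigou} and~\ref{sec:tree} may be read as directed or undirected.

\subsection{A Tight Instance}\label{sec:pigou}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take two parallel edges with latencies $z$ and $1$, and $K$ types of rate $1$. The optimum puts $\frac12$ on the first edge, so $C^*=K-\frac14$. A type with equilibrium latency below $1$ would use only the first edge, and would by itself raise the latency of that edge to $1$. Hence every design costs at least $K=\frac{4K}{4K-1}C^*$.
\end{proof}

\subsection{Hardness of Approximation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Given a digraph $H$ with distinct vertices $s_1,s_1',s_2,s_2'$, it is NP-complete to decide whether $H$ has vertex-disjoint $s_1$-$s_1'$ and $s_2$-$s_2'$ paths \cite{fhw}. Give all arcs of $H$ latency $0$. Add new vertices $o,d$ and five arcs with latencies
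\[
\ell_{os_1}(z)=\ell_{s_2'd}(z)=z,\qquad \ell_{os_2}(z)=\ell_{s_1'd}(z)=1,\qquad\ell_{od}(z)=2.
\]
There are $K$ types of rate $1$.

Suppose that the disjoint paths exist. Show type $1$ these two paths together with the arcs $os_1$, $os_2$, $s_1'd$ and $s_2'd$, and show the other types only $od$. Type $1$ splits evenly, and the design costs $\frac32+2(K-1)=2K-\frac12$.

Suppose now that they do not exist. We claim that, under any design, each type has equilibrium latency at least $2$. Assume that type $j$ has equilibrium latency $\lambda<2$, and let $z_1,z_2$ be the loads of $os_1$ and $s_2'd$. Say that a path has \emph{kind} $(q,q')$ if it starts with $os_q$ and ends with $s'_{q'}d$. Type $j$ can use only paths of kinds $(1,1)$, $(2,2)$ and $(1,2)$, whose latencies are $z_1+1$, $1+z_2$ and $z_1+z_2$.

If type $j$ uses no path of kind $(2,2)$, then $z_1\ge1$, so it uses no path of kind $(1,1)$ either. All its traffic then takes paths of kind $(1,2)$, which gives $z_2\ge1$ and $\lambda\ge2$. Hence it uses a path of kind $(2,2)$ and, symmetrically, one of kind $(1,1)$. In particular $z_1=z_2=\lambda-1<1$. These two paths meet in $H$, so $E_j$ contains a path of kind $(1,2)$. Its latency is $z_1+z_2<\lambda$, a contradiction.

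It is therefore NP-hard to distinguish $\min_{\mathcal E}C(\mathcal E)\le2K-\frac12$ from $\min_{\mathcal E}C(\mathcal E)\ge2K$. The ratio of the two values is $\frac{4K}{4K-1}$. The cost of a given design can be computed by convex quadratic programming \cite{ktk}, so a better approximation algorithm would distinguish the two cases.
\end{proof}

\subsection{Freely Chosen Rates}\label{sec:tree}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $N$ be the power of two with $2K\le N<4K$. Take a complete binary tree with root $o$ and $N$ leaves, and identify the leaves to form $d$. This is an LI network with OD paths $P_0,\dots,P_{N-1}$, numbered from left to right. Let $B_e$ be the number of these paths containing $e$. A \emph{left edge}, meaning an edge to a left child, has latency $z$. A right edge $e$ has the constant latency $2B_e$. The total rate is $N$.

Let $x$ send one unit along each path. Every edge has marginal cost $2B_e$, so every path has marginal cost $2(N-1)$. For any flow $f$, put $\delta_e=f_e-B_e$. Expanding the quadratic function $C$ at $x$ gives
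\begin{equation}\label{eq:tree}
C(f)=C(x)+\sum_{e\text{ left}}\delta_e^2.
\end{equation}
So $x$ is optimal. Since $\ell_{P_q}(x)=N-1+q$, we have $C^*=\frac32N(N-1)$.

Now let $f$ be an ICWE flow for $K$ types with any rates and any information sets, and let $\Delta=\sum_{e\text{ left}}|\delta_e|$. We make two observations.

\emph{At most $\Delta$ paths are unused.} For a left edge $e$ with right sibling $e'$, consider moving flow from the rightmost path through $e'$ to the rightmost path through $e$. This changes the load of $e$ and of no other left edge. The path amounts of a flow of value $N$ are determined by the loads of the left edges. Hence $f$ arises from $x$ by making this move, with the signed amount $\delta_e$, for every left edge $e$. The moves subtract $\Delta$ in total, and each unused path has lost one unit.

\emph{At most $\Delta$ paths fail to be records}, where $P_q$ is a \emph{record} if its latency under $f$ exceeds that of all of $P_0,\dots,P_{q-1}$. Write $\ell_{P_q}(f)=N-1+q+\eta_q$, where $\eta_q$ is the sum of $\delta_e$ over the left edges of $P_q$. The paths through a given edge have consecutive indices, so $\sum_{q=0}^{N-2}\max\{\eta_q-\eta_{q+1},0\}\le\Delta$. If $P_q$ is a record and $P_{q+1},\dots,P_{q+s}$ are not, then $\ell_{P_{q+s}}(f)\le\ell_{P_q}(f)$, that is, $s\le\eta_q-\eta_{q+s}$. As $P_0$ is a record, summing over the maximal runs of non-records proves the observation.

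At least $N-2\Delta$ paths are thus used records. Their latencies are distinct, and each is the equilibrium latency of some type. So $K\ge N-2\Delta$. There are fewer than $N$ left edges, and \eqref{eq:tree} with the Cauchy--Schwarz inequality gives
\[
\frac{C(f)-C^*}{C^*}\ge\frac{\Delta^2/N}{\frac32N^2}\ge\frac{(N-K)^2}{6N^3}=\frac{\sigma(1-\sigma)^2}{6K}\ge\frac1{48K},
\]
where $\sigma=K/N\in(\frac14,\frac12]$.
\end{proof}

\section{Upper Bound Proof}\label{sec:upper}

In this section the latencies are affine, and $b=(b_e)_{e\in E}$. Here $\ell^*(x)=\ell(2x)$, so \eqref{eq:marginal} becomes
\begin{equation}\label{eq:double}
\ell(2x)\cdot h=2C^*-b\cdot x\qquad\text{for every profile }h.
\end{equation}
We treat $2x$ as a supply of capacity to be divided among the types.

\begin{definition}[Reservation]
Let $0\le\gamma\le1$. A \emph{$\gamma$-reservation} is a tuple $u=(u^1,\dots,u^k)$ such that $u^j$ is a $D_{t(j)}$-flow of value $(1+\gamma)r_j$ and $\sum_ju^j\le2x$. Its \emph{surplus} is
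\[
\beta(u)=\sum_{j=1}^k\Bigl(b\cdot u^j-\min\{b\cdot v: v\text{ is a subflow of }u^j,\ |v|=r_j\}\Bigr).
\]
\end{definition}

The proof has three steps.
\begin{itemize}
\item From a reservation to a design: a $\gamma$-reservation yields a design for which $(1+\gamma)C(\mathcal E)$ is at most $2C^*$ plus the error term $\beta(u)-b\cdot x$ (Lemma~\ref{lem:pair}).
\item Two staggered reservations: there are a $1$-reservation and a $(1-\theta)$-reservation whose error terms have a nonpositive sum (Lemma~\ref{lem:slice}).
\item Combination: adding the two bounds gives the factor $4/(4-\theta)$.
\end{itemize}

\subsection{From a Reservation to a Design}

\begin{lemma}\label{lem:pair}
Given a $\gamma$-reservation $u$, one can compute in polynomial time a design $\mathcal E$ with
\[
(1+\gamma)\,C(\mathcal E)\le2C^*-b\cdot x+\beta(u).
\]
\end{lemma}
\begin{proof}
Since $u\le2x$, equation \eqref{eq:double} gives
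\begin{equation}\label{eq:cap}
\ell(u)\cdot h\le2C^*-b\cdot x\qquad\text{for every profile }h.
\end{equation}
If $\gamma=0$, then $u$ is a profile and $\beta(u)=0$. Let $h^j$ send $r_j$ along a path of $u^j$ with latency $\Lambda_j(u)$. Then $M(u)=\ell(u)\cdot h$, and the claim follows from \eqref{eq:cap} and Lemma~\ref{lem:balance}.

Let $\gamma>0$. Let $f$ minimize $\Phi$ over the profiles with $f^j\le u^j$ for all $j$. Such profiles exist, for example $u/(1+\gamma)$. The unused part $g^j=u^j-f^j$ is a $D_{t(j)}$-flow of value $\gamma r_j>0$, and $b\cdot g\le\beta(u)$. Let $h$ be the profile that Lemma~\ref{lem:restrict} gives for $g^1,\dots,g^k$. The profile $h$ is subject to no capacities. By that lemma,
\begin{equation}\label{eq:second}
\gamma M(h)\le\ell(h)\cdot g.
\end{equation}

Let $P$ be a path of $f^j$ and $Q$ a path of $g^j$. Every arc of $Q$ has spare capacity, so moving a small amount of $f^j$ from $P$ to $Q$ preserves $0\le f^j\le u^j$. The choice of $f$ gives $\ell_P(f)\le\ell_Q(f)$. Thus every path of $g^j$ has latency at least $\Lambda_j(f)$ under $f$. As $h^j$ is a combination of paths of $g^j$ with total weight $r_j$, we get $r_j\Lambda_j(f)\le\ell(f)\cdot h^j$. Summing over $j$,
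\begin{equation}\label{eq:first}
M(f)\le\ell(f)\cdot h.
\end{equation}

We add \eqref{eq:second} and \eqref{eq:first}, and use $f+g=u$ and \eqref{eq:cap}:
\begin{align*}
M(f)+\gamma M(h)&\le\sum_{e\in E}\bigl((a_ef_e+b_e)h_e+(a_eh_e+b_e)g_e\bigr)\\
&=\sum_{e\in E}(a_eu_e+b_e)h_e+b\cdot g\ \le\ 2C^*-b\cdot x+\beta(u).
\end{align*}
Now apply Lemma~\ref{lem:balance} to whichever of $f$ and $h$ has the smaller value of $M$. Both profiles are solutions of convex quadratic programs, which can be solved exactly in polynomial time \cite{ktk}.
\end{proof}

\subsection{Two Staggered Reservations}

\begin{lemma}\label{lem:slice}
Given $x$, one can compute in polynomial time a $1$-reservation $u$ and a $(1-\theta)$-reservation $\hat u$ with $\beta(u)+\beta(\hat u)\le2\,b\cdot x$.
\end{lemma}
\begin{proof}
We treat each OD pair $i$ separately. Number its types $1,\dots,K$ so that $r_1$ is the largest rate, and put $S_j=r_j+\dots+r_K$. Then $S_1=R_i$ and $r_1\le\theta R_i$.

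\emph{Slicing.} Starting from $2x^i$, remove subflows
\[
y^1,\ \hat y^2,\ y^2,\ \hat y^3,\ y^3,\ \dots,\ \hat y^K,\ y^K
\]
in this order. Both $y^j$ and $\hat y^j$ have value $r_j$. Each of them minimizes $b\cdot v$ over all subflows $v$ of value $r_j$ of the flow remaining at that moment. Let $Z^j$ and $\hat Z^j$ be the flows remaining just before $y^j$ and $\hat y^j$ are removed, and put $\hat Z^1=Z^1=2x^i$. The flow $w$ left at the end has value $r_1$, and
\begin{equation}\label{eq:slices}
2x^i=\sum_{j=1}^Ky^j+\sum_{j=2}^K\hat y^j+w.
\end{equation}
Counting values gives
\begin{align*}
|Z^j|&=2S_j-r_j+r_1\ge2S_j&&(1\le j\le K),\\
|\hat Z^j-w|&=2S_j\ge(2-\theta)S_j&&(2\le j\le K),\\
|\hat Z^1-w|&=2S_1-r_1\ge(2-\theta)S_1.
\end{align*}

\emph{Reserving.} Let $\rho>0$, and let $W^1\ge\dots\ge W^K$ be $D_i$-flows with $|W^j|\ge\rho S_j$. Then there are subflows $v^j$ of $W^j$ with $|v^j|=\rho r_j$ and $\sum_jv^j\le W^1$. To see this, proceed in the order $j=K,\dots,1$ and maintain $\sum_{l\ge j}v^l\le W^j$. At step $j$, the vector $W^j-\sum_{l>j}v^l$ is a $D_i$-flow of value at least $\rho r_j$, and we let $v^j$ be its multiple of value exactly $\rho r_j$.

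Apply this with $W^j=Z^j$ and $\rho=2$ to obtain the flows $u^j$. Apply it again with $W^j=\hat Z^j-w$ and $\rho=2-\theta$ to obtain the flows $\hat u^j$. We have $\sum_ju^j\le2x^i$ and $\sum_j\hat u^j\le2x^i-w$. Taken over all OD pairs, these flows form a $1$-reservation $u$ and a $(1-\theta)$-reservation $\hat u$.

\emph{The surpluses.} A subflow $v$ of $u^j$ with value $r_j$ is a subflow of $Z^j$, so $b\cdot v\ge b\cdot y^j$. Hence OD pair $i$ contributes to $\beta(u)$ at most
\[
2\,b\cdot x^i-\sum_{j=1}^Kb\cdot y^j.
\]
Likewise, a subflow $v$ of $\hat u^j$ with value $r_j$ satisfies $b\cdot v\ge b\cdot\hat y^j$ if $j\ge2$, and $b\cdot v\ge0$ if $j=1$. Hence OD pair $i$ contributes to $\beta(\hat u)$ at most
\[
b\cdot(2x^i-w)-\sum_{j=2}^Kb\cdot\hat y^j=\sum_{j=1}^Kb\cdot y^j,
\]
where the equality is \eqref{eq:slices}. The two bounds add up to $2\,b\cdot x^i$. Summing over $i$ gives the inequality of the lemma.

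Each slice is a minimum-cost flow. If $q$ is a common denominator of the rates and the entries of $x^i$, then all slices can be chosen with entries in $\frac1q\mathbb Z$, by the integrality of minimum-cost flows. The reserving step uses $2K$ scaling factors that depend only on the rates. So all numbers have polynomial size.
\end{proof}

\subsection{Combining the Two Designs}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Compute $x$ by convex quadratic programming in the arc flows, and cancel its cycles. Take $u$ and $\hat u$ from Lemma~\ref{lem:slice}, and let $\mathcal E$ and $\hat{\mathcal E}$ be the designs that Lemma~\ref{lem:pair} gives for them. Then
\begin{align*}
(4-\theta)\min\{C(\mathcal E),C(\hat{\mathcal E})\}&\le2\,C(\mathcal E)+(2-\theta)\,C(\hat{\mathcal E})\\
&\le4C^*-2\,b\cdot x+\beta(u)+\beta(\hat u)\le4C^*.
\end{align*}
The algorithm returns the cheaper design.
\end{proof}

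\begin{corollary}\label{cor:stack}
Let the latencies be affine. Suppose that an authority routes a fraction $\alpha\in[0,1)$ of the traffic of each OD pair, and chooses one information set per OD pair for the remaining selfish travelers. Then, in every network, it can induce a cost of at most $\frac4{3+\alpha}C^*$.
\end{corollary}
\begin{proof}
Let the selfish travelers of each OD pair form one type, and split the controlled traffic into types of share at most $1-\alpha$. Then $\theta=1-\alpha$. Take the design of Theorem~\ref{thm:main}(a), and route the controlled types as in an ICWE flow for it. The rest of that flow is an equilibrium response of the selfish travelers. All their equilibrium responses induce the same edge latencies, and hence the same cost.
\end{proof}

\section{Concluding Remark}\label{sec:conclude}

We have shown that, for affine latencies, $\Theta(1/\varepsilon)$ information sets per OD pair are sufficient in every network, and necessary in some, to bring selfish routing within a factor $1+\varepsilon$ of the social optimum. For types of equal rate, we have determined the exact trade-off.

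Some questions remain. Our hardness proof uses directed networks, and we do not know the approximation threshold for undirected ones. We have proved the factor $4/(4-\theta)$ tight only for equal rates, so the worst case for a given vector of unequal rates is open. For nonlinear latencies, Theorem~\ref{thm:general} determines the exponents but not the constants. Finding the constants would require replacements for Lemmas~\ref{lem:balance} and~\ref{lem:pair}, both of which use that the latencies are affine.

\appendix

\section{The Proof of Theorem~\ref{thm:general}}\label{app:general}

Both upper bounds use a decomposition in which the types, taken together, gain little by splicing the paths they are shown.

\begin{lemma}\label{lem:greedy}
Let $1,\dots,K$ be the types of OD pair $i$, and let $Y$ be a $D_i$-flow of value $\rho R_i$ with $\rho>0$. Let $c\in\mathbb R^E$ be edge lengths under which every path of $Y$ has length in $[L^-,L^+]$. Then $Y$ is a sum of $D_i$-flows $g^1,\dots,g^K$ with $|g^j|=\rho r_j$ such that
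\[
\sum_{j=1}^Kc\cdot h^j\ge\frac{c\cdot Y}{\rho}-\theta R_i(L^+-L^-)
\]
whenever each $h^j$ is a $D_i$-flow of value $r_j$ with $\supp h^j\subseteq\supp g^j$.
\end{lemma}
\begin{proof}
Repeatedly choose a shortest path of the remaining flow and remove as much as possible along it. The support shrinks at each step, so the process ends and the chosen lengths are nondecreasing. Let $g^1$ consist of the first $\rho r_1$ units removed, $g^2$ of the next $\rho r_2$ units, and so on.

Let $L_j$ be the length of the first path contributing to $g^j$, and put $L_{K+1}=L^+$. The flow $g^j$ is a subflow of what remained when that path was chosen. So every path of $g^j$ has length at least $L_j$, and $c\cdot h^j\ge r_jL_j$. Also $c\cdot g^j\le\rho r_jL_{j+1}$. Therefore
\[
\frac{c\cdot Y}\rho-\sum_jc\cdot h^j\le\sum_jr_j(L_{j+1}-L_j)\le\theta R_i(L^+-L^-).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
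Put $\gamma=\sqrt\theta$. Let $X=\sum_iX^i$ be an optimal flow for the rates multiplied by $1+2\gamma$, with each $\supp X^i$ acyclic. In this proof, $D_i=\supp X^i$.

Keeping the lengths $\ell(X)$ fixed, remove $\gamma R_i$ units from $X^i$, always along a longest path of the remaining flow. Let $Y^i$ be the remainder, which has value $(1+\gamma)R_i$, and put $Y=\sum_iY^i$. Let $T_i$ be the largest length of a path of $Y^i$. Every removed unit has length at least $T_i$, and $\ell(Y)\le\ell(X)$. Hence
\begin{equation}\label{eq:trim}
C(X)\ge C(Y)+\gamma\sum_iR_iT_i.
\end{equation}

Apply Lemma~\ref{lem:greedy} to each $Y^i$ with $c=\ell(Y)$, $\rho=1+\gamma$ and $[L^-,L^+]=[0,T_i]$. Let $h$ be the balanced profile that Lemma~\ref{lem:restrict} gives for the resulting flows $g^j$. Since $M(h)=C(h)$, the two lemmas yield
\[
\ell(h)\cdot Y\ge(1+\gamma)C(h),\qquad \ell(Y)\cdot h\ge\frac{C(Y)}{1+\gamma}-\theta\sum_iR_iT_i.
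\]
The latencies are nondecreasing, so $(\ell(Y)-\ell(h))\cdot(Y-h)\ge0$. It follows that
\[
\gamma\,C(h)\le\ell(h)\cdot(Y-h)\le\ell(Y)\cdot(Y-h)\le\frac{\gamma}{1+\gamma}C(Y)+\gamma^2\sum_iR_iT_i.
\]
Dividing by $\gamma$ and using \eqref{eq:trim}, we get $C(h)\le C(X)$. Lemma~\ref{lem:design} gives a design of cost $C(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
We return to $D_i=\supp x^i$. Since $\ell_e\le\ell^*_e\le(p+1)\ell_e$, every path of $x^i$ has latency in $[\mu_i/(p+1),\mu_i]$ under $x$. In particular, $\sum_iR_i\mu_i/(p+1)\le C^*$.

Apply Lemma~\ref{lem:greedy} to each $x^i$ with $c=\ell(x)$ and $\rho=1$, and let $h$ be the balanced profile from Lemma~\ref{lem:restrict}. The two lemmas give $\ell(x)\cdot(x-h)\le p\,\theta\,C^*$ and $\ell(h)\cdot(h-x)\le0$. Adding these,
\begin{equation}\label{eq:close}
(\ell(h)-\ell(x))\cdot(h-x)\le p\,\theta\,C^*.
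\end{equation}

For $s,z\ge0$ and an integer $0\le m\le p$, we have
\[
s^{m+1}-z^{m+1}-(m+1)z^m(s-z)=\sum_{l=1}^m(s^lz^{m-l}-z^m)(s-z)\le p\,(s^m-z^m)(s-z),
\]
because $s^lz^{m-l}$ lies between $z^m$ and $s^m$. Take $s=h_e$ and $z=x_e$, multiply by the coefficient of degree $m$ in $\ell_e$, and sum over $m$ and $e$. This gives
\[
C(h)-C^*-\ell^*(x)\cdot(h-x)\le p\,(\ell(h)-\ell(x))\cdot(h-x).
\]
By \eqref{eq:marginal} and \eqref{eq:close}, $C(h)\le(1+p^2\theta)C^*$. Lemma~\ref{lem:design} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(c)]
Put $\varepsilon=1/(60\sqrt K)$ and $N=24K$. Let $p$ be the least integer with $(1+\varepsilon/5)^p\ge2N/\varepsilon$, so that $p=O(\sqrt K\log(2K))$. The network has vertices $o,d,v_1,\dots,v_N$ and, for each $q\in[N]$, three edges:
\begin{itemize}
\item a \emph{narrow} edge $ov_q$ with latency $\varepsilon N\bigl(z/(1-\varepsilon)\bigr)^p$;
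\item a \emph{long} edge $ov_q$ with the constant latency $N+q$;
\item an \emph{exit} edge $v_qd$ with latency $\varepsilon N\bigl(z/(1+\varepsilon)\bigr)^p$.
\end{itemize}
This network is LI. There are $K$ types, each of rate $N/K$.

For each $q$, send $1-\varepsilon$ over the narrow edge and $2\varepsilon$ over the long edge. This routes $(1+\varepsilon)N$ units at a cost of at most $6\varepsilon N$ per index $q$. For $\rho=1+\varepsilon$ we thus have
\[
0<C^*(\rho)\le6\varepsilon N^2=\frac{N^2}{10\sqrt K}.
\]
It remains to show that an ICWE flow $f$ for any design, at the original rates, has $C(f)\ge N^2/(5\sqrt K)$.

Suppose that a narrow edge has load above $1-\frac34\varepsilon$, or that an exit edge has load above $1+\frac54\varepsilon$. Its latency is then at least $\varepsilon N(1+\varepsilon/5)^p\ge2N^2$, so $C(f)\ge N^2$. We may therefore assume that neither happens.

Let $I$ be the set of indices whose exit edge has load above $1-\frac34\varepsilon$. Adding the exit loads gives $N\le(1-\frac34\varepsilon)N+2\varepsilon|I|$, so $|I|\ge\frac38N=9K$. For each $q\in I$ the long edge is used, and we assign $q$ to one type that uses it. Let $s$ be the number of types that receive an index, so $1\le s\le K$. Each of them has equilibrium latency above $N$, and hence
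\begin{equation}\label{eq:many}
C(f)\ge\frac{sN^2}{K}.
\end{equation}

Suppose that a type with equilibrium latency $\lambda$ receives $m$ indices. The corresponding exit edges have latencies $\lambda-N-q$. These numbers are nonnegative and differ pairwise by at least $1$, so their sum is at least $m(m-1)/2$. By convexity, the latencies of the exit edges indexed by $I$ sum to at least
\[
\frac{|I|(|I|-s)}{2s}\ge\frac1{2s}\cdot\frac{3N}8\cdot\frac N3=\frac{N^2}{16s}.
\]
Each of these edges has load above $1-\frac34\varepsilon>\frac{16}{25}$, so $C(f)\ge N^2/(25s)$. Multiplying this by \eqref{eq:many} gives $C(f)^2\ge N^4/(25K)$, as required.
\end{proof}

\end{document}
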